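\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\Oh}{\mathcal O}

\begin{document}
\begin{center}\LARGE A short convergence proof for iterative\\
monochromatic phaseless inverse scattering\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Agaltsov, Hohage and Novikov reconstruct a compactly supported Schr\"odinger
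potential iteratively from three differential cross sections at one energy $E$,
two of them measured together with known scatterers. For smooth potentials the
error decays like an arbitrarily high power of $1/E$. We give one short,
self-contained proof of their two convergence theorems, with somewhat better
exponents. It rests on the observation that a step of their scheme computes the
radical centre of three circles, all of which pass close to the correction that
is sought. We also show that the interpolation used for translated background
scatterers can be dispensed with. Finally, if redundant measurements are
averaged, the original definition and the original proof use different
formulas. We prove the theorems for the latter, show that they can fail for the
former, and give a valid formula that uses measurable quantities only.
\end{abstract}

\section{Introduction}\label{sec.in}
A quantum particle of energy $E>0$ scattered by an object in a bounded domain
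$D\subset\R^d$, $d\ge2$, obeys the equation
\begin{equation}\label{in.eq}
 -\Delta\psi+v\psi=E\psi,\qquad v\in L^\infty(\R^d),\quad \supp v\subset D.
\end{equation}
The same equation models time-harmonic waves in absorbing media, so $v$ may be
complex. A plane wave $e^{ikx}$ produces an outgoing wave whose far field is
the scattering amplitude $f[v](k,l)$, where $|k|^2=|l|^2=E$. In the
normalization \eqref{pha.f} below, the Born approximation reads
\[
 f[v](k,l)=\widehat v(k-l)+\Oh(E^{-\frac12}),\qquad
 \widehat v(p):=(2\pi)^{-d}\int_{\R^d}e^{ipx}v(x)\,dx.
\]
Experiments usually give only the cross section $|f[v]|^2$, which does not even
detect translations of $v$. One remedy is to repeat the measurement after
adding known scatterers $w_1$, $w_2$. Put
\[
 w_0:=0,\qquad f_j:=f[v+w_j],\quad j=0,1,2.
\]

\begin{problem}\label{in.prob}
Given $w_1$ and $w_2$, find $v$ from $|f_0|^2$, $|f_1|^2$, $|f_2|^2$.
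\end{problem}

Agaltsov, Hohage and Novikov \cite{AHN} constructed iterates $u^{(m)}_E$ from
these data at a single energy such that
\[
 \|u^{(m)}_E-v\|_{L^\infty(D)}=\Oh(E^{-\alpha_m}),\qquad E\to+\infty,
\]
where $\alpha_m$ can be made arbitrarily large if $v$ is smooth. Their main
results, Theorems 3.2 and 3.5 in the numbering of the arXiv version, estimate
one step of the iteration for two types of background. The purpose of this
paper is to prove both by a simpler argument; see Theorem~\ref{it.thm} and
Remark~\ref{it.rem}. A correction that is needed for averaged data is explained
in Section~\ref{sec.red}.

Known scatterers were used for $d=1$ in \cite{AS}. For $d\ge2$,
Problem~\ref{in.prob} was solved in the high energy limit in \cite{Nov16}, and
the error of that solution was estimated in \cite{AN}. The scheme of \cite{AHN}
combines these works with Novikov's iteration for phased data \cite{Nov15}. The
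later papers \cite{NS,HNS} need fewer cross sections, but they use other
algorithms and require the background to be separated from $D$. An approach by
inverse Born series, for other phaseless data, is developed in \cite{SY}.

The proof in \cite{AHN} imports a lemma from \cite{Nov15}, recovers the phased
amplitude by perturbing a determinant, and then treats the two types separately
through three further propositions and estimates from \cite{AN}. We keep the
general plan of \cite{Nov15,AHN}, namely a bound in Fourier space followed by a
frequency cutoff, but we write the step as an equation that is symmetric in the
three measurements. The exact correction solves this equation up to a small
residual, and one trigonometric inequality gives both solvability and the error
bound. The whole proof is contained in Sections
\ref{sec.p1}--\ref{sec.p3}. Beyond elementary analysis it uses only the
Lippmann--Schwinger equation and the solution formula for the free wave
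equation.

\section{Scattering with phase information}\label{sec.pha}

\subsection{Amplitudes and measurements}
Fix a ball $\Omega$ containing $D$ and the supports of $w_1$, $w_2$. Let $G$ be
the outgoing resolvent $(\Delta+E+i0)^{-1}$, regarded as an operator on
$L^2(\Omega)$. For a bounded potential $q$ vanishing outside $\Omega$, the
Lippmann--Schwinger equation $\psi=e^{ikx}+Gq\psi$ gives
\begin{equation}\label{pha.f}
 f[q](k,l)=(2\pi)^{-d}\int_\Omega e^{-ilx}\,T_q(e^{ik\cdot})(x)\,dx,
 \qquad T_q:=q(I-Gq)^{-1},
\end{equation}
whenever the inverse exists; see, e.g., \cite[(1.4), (1.5)]{Nov16}.

Let $\B_r:=\{p\in\R^d\colon|p|\le r\}$. For every $p\in\B_{2\sqrt E}$ at least
one pair $(k,l)$ with $k-l=p$ is assumed to be measured. We write $\Phi g(p)$
for the mean of a function $g(k,l)$ over these pairs, with respect to a
probability measure that depends measurably on $p$. The data are called
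\emph{minimal} if there is just one pair for each $p$. In that case $\Phi$ is
evaluation at this pair and can be ignored.

We write $\|\cdot\|_\infty$ for the norm of $L^\infty(\R^d)$ and
$\|v\|_{n,1}:=\max_{|a|\le n}\|\partial^av\|_{L^1}$ for the norm of
$W^{n,1}(\R^d)$.

\subsection{Comparison of two amplitudes}
The following lemma contains all the scattering theory that the convergence
proof needs.

\begin{lemma}\label{pha.lem}
Let $q$, $q'$ vanish outside $\Omega$, and let
$\|q\|_\infty,\|q'\|_\infty\le K$. There are $C$ and $E_0\ge1$, depending only
on $d$, $\Omega$, $K$, such that for $|k|^2=|l|^2=E\ge E_0$
\[
 \bigl|f[q](k,l)-f[q'](k,l)-\widehat{(q-q')}(k-l)\bigr|
 \le CE^{-\frac12}\|q-q'\|_\infty.
\]
\end{lemma}

In substance this is Novikov's lemma \cite[Lemma 3.2]{Nov15}, which relies on
Agmon's resolvent estimate \cite{Agmon}. Section~\ref{sec.p1} gives a direct
proof from two classical devices: the representation of the resolvent by the
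wave propagator (see \cite[\S3.1]{DZ}, \cite[\S2]{LSV}) and the two-potential
identity (cf.\ \cite{Stef}).

\section{Iterative reconstruction without phase information}

\subsection{Background potentials}
As in \cite{AN,AHN}, let $w$ be real, continuous and compactly supported, with
real Fourier transform satisfying
\begin{equation}\label{bg.w}
 \widehat w(p)\ge\mu(1+|p|)^{-\sigma},\quad p\in\R^d,
 \qquad\text{for some }\mu>0,\ \sigma>d.
\end{equation}
Let $w_1:=w(\cdot-x_1)$ with $x_1\in\R^d$. There are two choices of $w_2$.

\smallskip
{\bf Type A:} $w_2:=iw_1$. We put $\theta(p):=\pi/2$.

{\bf Type B:} $w_2:=w_1(\cdot-y)$ with $y\ne0$. We put $\theta(p):=py$.
\smallskip

\noindent
In both cases $|\widehat w_1|=\widehat w$ and
$\widehat w_2=e^{i\theta}\widehat w_1$. The stability of the reconstruction at
$p$ is measured by
\[
 \kappa(p):=\widehat w(p)\,|\sin\theta(p)|.
\]

\subsection{Correction of the Fourier transform}
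Let $v^*$ be a known approximation to $v$. As in \cite[Section 3.2]{AHN}, we
assume that
\begin{equation}\label{cor.K}
 v^*=0\text{ outside }D,\qquad
 \|v+w_j\|_\infty\le K,\quad\|v^*+w_j\|_\infty\le K,\quad j=0,1,2.
\end{equation}
Put $f_j^*:=f[v^*+w_j]$. By Lemma~\ref{pha.lem}, passing from $v^*$ to $v$ adds
nearly the same number $\widehat v(p)-\widehat{v^*}(p)$ to all three
amplitudes. This number therefore nearly annihilates the three known functions
\[
 P_j(z):=\Phi\bigl(|f_j^*+z|^2-|f_j|^2\bigr)(p),\qquad z\in\mathbb C,
 \quad j=0,1,2.
\]
Accordingly, we define
\begin{equation}\label{cor.U}
 U(p):=\widehat{v^*}(p)+z,\qquad\text{where }z\text{ solves}\quad
 P_0(z)=P_1(z)=P_2(z).
\end{equation}
The terms $|z|^2$ cancel, so this is a real linear system of two equations.

For minimal data, $U$ is exactly the function $U^{**}_E$ of \cite{AHN}. Indeed,
that function is $\widetilde f-f_0^*+\widehat{v^*}$, where $\widetilde f$
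solves
\[
 2\Re\bigl(\overline{(f_j^*-f_0^*)}\,\widetilde f\,\bigr)
 =|f_j|^2-|f_0|^2-|f_j^*-f_0^*|^2,\qquad j=1,2,
\]
and the substitution $\widetilde f=f_0^*+z$ turns this system into
\eqref{cor.U}. Geometrically, $z$ is the radical centre of the circles with
centres $-f_j^*$ and radii $|f_j|$. Locating a complex number by three circles
is a familiar device in phase retrieval; see, e.g., \cite{JLZ}.

\begin{lemma}\label{cor.lem}
Assume \eqref{cor.K}. There is $C_0=C_0(d,\Omega,K)>0$ such that, whenever
$E\ge E_0$, $p\in\B_{2\sqrt E}$ and $\kappa(p)\sqrt E\ge C_0$, the system in
\eqref{cor.U} has a unique solution, and
\[
 |U(p)-\widehat v(p)|\le\frac{C_0}{\kappa(p)\sqrt E}\,\|v^*-v\|_\infty.
\]
\end{lemma}

The proof is given in Section~\ref{sec.p2}.

\subsection{Iterations for both types of background}

\paragraph*{Iterative step.}
For type A let $\nu:=0$, and let $J$ be the identity operator.

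For type B, $\kappa$ vanishes on the hyperplanes $py\in\pi\Z$, and the scheme
of \cite{AHN} interpolates across them. Fix an integer $N\ge1$ and put
$\nu:=1/(2N+1)$, $\tilde y:=y/|y|^2$. For small $\varepsilon>0$ let
\[
 Z_\varepsilon:=\{p\in\R^d\colon py\in\pi\Z+t\varepsilon
 \text{ for some }t=t(p)\in(-1,1)\}.
\]
Let $L_s$ be the Lagrange basis polynomials for the nodes $s=\pm1,\dots,\pm N$.
Put $Jg:=g$ outside $Z_\varepsilon$, and
\begin{equation}\label{it.J}
 Jg(p):=\sum_{1\le|s|\le N}L_s(t)\,g\bigl(p+(s-t)\varepsilon\tilde y\bigr),
 \qquad p\in Z_\varepsilon,\quad t=t(p).
\end{equation}

For either type and $n>d$, set
\begin{equation}\label{it.rho}
 \rho:=\frac{n-d}{n+\sigma+\nu(n-d)},\qquad
 \alpha_\infty:=\frac{\rho}{2(1-\rho)}
 =\frac{n-d}{2\bigl(d+\sigma+\nu(n-d)\bigr)}.
\end{equation}

\begin{theorem}\label{it.thm}
Let $v\in W^{n,1}(\R^d)$, $n>d$, be as in \eqref{in.eq}, and let $w_1$, $w_2$
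be of type A or B. For $0\le\alpha<\alpha_\infty$ and $\tau\in(0,1]$ put
\begin{equation}\label{it.par}
 \beta:=\rho\bigl(\alpha+\tfrac12\bigr)>\alpha,\qquad
 r:=2\tau E^{\frac\beta{n-d}},\qquad\varepsilon:=E^{-\nu\beta}.
\end{equation}
There are constants $B$ and $E_1$ with the following property. If $E\ge E_1$,
and $v^*$ satisfies \eqref{cor.K} and $\|v^*-v\|_\infty\le AE^{-\alpha}$, then
\begin{equation}\label{it.v}
 v^{**}(x):=\mathbf 1_D(x)\int_{\B_r}e^{-ipx}\,JU(p)\,dp
\end{equation}
is well defined, and
\begin{equation}\label{it.est}
 \|v^{**}-v\|_\infty\le B\bigl(A+\|v\|_{n,1}\bigr)E^{-\beta}.
\end{equation}
Here $B$ depends only on $d,n,\sigma,\mu,\tau,K,\Omega$ and, for type B, on
$y,N$. The threshold $E_1$ depends on the same parameters and on $\alpha$.
\end{theorem}

The proof is given in Section~\ref{sec.p3}.

\begin{remark}\label{it.rem}
Condition \eqref{bg.w} remains true if $\sigma$ is replaced by $2\sigma$. After
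this replacement the range of $\alpha$, the parameters \eqref{it.par}, formula
\eqref{it.v} and estimate \eqref{it.est} are those of \cite[Theorem 3.2]{AHN}
for type A and of \cite[Theorem 3.5]{AHN} for type B. Without it the exponents
are larger. Rates in which $\sigma$ is not doubled were obtained earlier for
the Born approximation in \cite{AN} and for a different scheme in \cite{HNS}.
\end{remark}

\paragraph*{Iterations.}
Start from $u_E^{(0)}:=0$, $\alpha_0:=0$, and take
$K:=\|v\|_\infty+\|w\|_\infty+1$. Let $u_E^{(m+1)}$ and $\alpha_{m+1}$ be the
function $v^{**}$ and the exponent $\beta$ obtained from $v^*=u_E^{(m)}$ and
$\alpha=\alpha_m$. By \eqref{it.est}, each new iterate satisfies \eqref{cor.K}
for large $E$. Induction gives
\begin{equation}\label{it.conv}
 \|u_E^{(m)}-v\|_\infty=\Oh(E^{-\alpha_m}),\quad E\to+\infty,\qquad
 \alpha_m=\alpha_\infty(1-\rho^m).
\end{equation}
In particular, $\alpha_m\to m/2$ as $n\to\infty$ (and $N\to\infty$ for type B).

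\subsection{Iterations for type B without interpolation}
The operator $J$ is needed only to reproduce the scheme of \cite{AHN}. Since
$v$ has compact support, one can instead expand it in a Fourier series, as in
the classical sampling theorem, and choose frequencies that stay away from the
zeros of $\kappa$. Take orthonormal coordinates with first axis along $y$, and
an integer $M\ge1$ with $D\subset Q:=(-M|y|,M|y|)^d$. Put
\[
 \delta:=\frac\pi{M|y|},\qquad\Gamma:=\delta\bigl(\Z+\tfrac12\bigr)^d.
\]

\begin{theorem}\label{lat.thm}
For type B, Theorem~\ref{it.thm} and \eqref{it.conv} hold with $\nu=0$, and
with constants depending on $M$ instead of $N$, if \eqref{it.v} is replaced by
the finite sum
\[
 v^{**}(x):=\mathbf 1_D(x)\,\delta^d\sum_{p\in\Gamma\cap\B_r}e^{-ipx}U(p).
\]
\end{theorem}

Thus translated backgrounds give the same rates as type A. The proof is given
in Section~\ref{sec.p4}.

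\subsection{Redundant data}\label{sec.red}
The results above hold for every mean $\Phi$, because \eqref{cor.U} averages
the equations. In \cite{AHN} their coefficients are averaged instead, and in
two different ways. These amount to replacing $P_j$ by
\[
 P_j'(z):=|\Phi f_j^*+z|^2-|\Phi f_j|^2\qquad\text{or}\qquad
 P_j''(z):=|\Phi f_j^*+z|^2-\Phi\bigl(|f_j|^2\bigr).
\]
The proof in \cite[Appendix A.1]{AHN} works with $P_j'$, whereas the definition
in \cite[Section 3.2]{AHN} corresponds to $P_j''$. For minimal data
$P_j=P_j'=P_j''$. In general, $P_j'$ involves the unknown phases, and $P_j''$
introduces a bias.

\begin{proposition}\label{red.prop}
\begin{enumerate}
\item[(i)] Theorem~\ref{it.thm} holds with $P_j'$ in place of $P_j$.
\item[(ii)] It holds with $P_j''$ if the data are minimal or if $d=2$. In all
other cases it holds with $P_j''$ if $A$ is replaced by $A+E^{\alpha-1/2}$ in
\eqref{it.est}, which leaves the rate unchanged for $\alpha\le\frac12$.
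\item[(iii)] Let $d=3$, $0\in D$ and $v=v^*=0$, and let $\Phi$ be the uniform
mean over all pairs with $k-l=p$. There is a background of type A, satisfying
\eqref{bg.w} for every $\sigma\ge4$, for which $P_j''$ gives
$\liminf_{E\to\infty}E\,\|v^{**}-v\|_\infty>0$ for all admissible parameters.
\end{enumerate}
\end{proposition}

For $d=3$, $\sigma=4$, $n=26$ and $\alpha=1$, the exponent in
\cite[Theorem 3.2]{AHN} is $69/68>1$. By (iii), that theorem cannot hold with
$P_j''$ for arbitrary redundant data. The proposition is proved in
Section~\ref{sec.p5}; Theorem~\ref{it.thm} does not depend on it.

\section{Conclusions}
Both convergence theorems of \cite{AHN} follow from two short lemmas and
Fourier inversion. The savings come from three places.
\begin{itemize}
\item \textit{One scattering estimate.} The Born approximation, the boundedness
of the amplitudes and the gain of $E^{-1/2}$ in each step are all instances of
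Lemma~\ref{pha.lem}.
\item \textit{No phase recovery stage and no determinant.} Equation
\eqref{cor.U} gives the correction directly. We bound the linear system from
below by a multiple of $\kappa$, which is linear in $\widehat w$. The
determinant is quadratic in $\widehat w$, which is why $2\sigma$ appears in
\cite{AHN}.
\item \textit{One argument for both types.} Type B costs one application of
Taylor's formula, with no explicit Lagrange polynomials and no summation over
the slabs of $Z_\varepsilon$. On the lattice $\Gamma$ even this step
disappears.
\end{itemize}
We do not claim that the exponents are optimal, and we have not studied noisy
data or numerical performance.

\appendix
\section{Proofs}
We put $\eta:=E^{-1/2}$. The constants implied by $\lesssim$ and $\Oh$ depend
only on the parameters allowed in the statement being proved.

\subsection{Proof of Lemma \ref{pha.lem}}\label{sec.p1}
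Let $S(t)$ be $\cos(t\sqrt{-\Delta})$, regarded as an operator on
$L^2(\Omega)$. Then $\|S(t)\|\le1$. By the solution formula for the wave
equation \cite[\S2.4.1]{Evans}, its convolution kernel in the region $|x|<t$ is
$c_d\,t(t^2-|x|^2)^{-(d+1)/2}$, with $c_d=0$ for odd $d$. Hence
$\|S(t)\|\lesssim(1+t)^{-d}$, which is integrable. For $\Im\lambda>0$ we have
$(\lambda^2-|\xi|^2)^{-1}
=(i\lambda)^{-1}\int_0^\infty e^{i\lambda t}\cos(t|\xi|)\,dt$.
Letting $\lambda\to\sqrt E$, we obtain
\begin{equation}\label{p1.G}
 G=-i\eta\int_0^\infty e^{it\sqrt E}S(t)\,dt,\qquad\|G\|\lesssim\eta.
\end{equation}
So for large $E$ the operators $I-q'G$ and $I-Gq$ have inverses $I+\Oh(\eta)$.
Multiply the identity $(I-q'G)q-q'(I-Gq)=q-q'$ by these inverses, on the left
and on the right respectively. The case $q=q'$ shows that
$(I-q'G)^{-1}q'=T_{q'}$, and the general case then reads
\[
 T_q-T_{q'}=(I-q'G)^{-1}(q-q')(I-Gq)^{-1}
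 =q-q'+\Oh\bigl(\eta\|q-q'\|_\infty\bigr)
\]
in operator norm. Inserting this into \eqref{pha.f} proves the lemma. \qed

\subsection{Proof of Lemma \ref{cor.lem}}\label{sec.p2}
Put $h:=v-v^*$ and $W_j:=\Phi(f_j^*-f_0^*)$; we omit the argument $p$.
Lemma~\ref{pha.lem} for the pairs $(v+w_j,v^*+w_j)$, $(v+w_j,0)$ and
$(v^*+w_j,v^*)$ gives
\begin{equation}\label{p2.three}
 f_j^*+\widehat h=f_j+\Oh(\eta\|h\|_\infty),\qquad f_j=\Oh(1),\qquad
 W_j=\widehat w_j+\Oh(\eta).
\end{equation}
Since $\eta\|h\|_\infty\le2K$, the first two relations imply
\begin{equation}\label{p2.res}
 P_j(\widehat h)=\Oh(\eta\|h\|_\infty),\qquad j=0,1,2.
\end{equation}
The map $P:=(P_1-P_0,P_2-P_0)\colon\mathbb C\to\R^2$ is real affine, with
linear part $\zeta\mapsto\bigl(2\Re(\overline{W_j}\zeta)\bigr)_{j=1,2}$. Write
$\overline{\widehat w_1}\zeta=\widehat w\,|\zeta|e^{i\varphi}$. Expanding
$\sin\theta=\sin(\varphi-(\varphi-\theta))$ shows that
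$|\sin\theta|\le|\cos\varphi|+|\cos(\varphi-\theta)|$. Hence
\[
 \sum_{j=1,2}\bigl|\Re(\overline{W_j}\zeta)\bigr|
 \ge\widehat w\,|\zeta|\bigl(|\cos\varphi|+|\cos(\varphi-\theta)|\bigr)
 -C\eta|\zeta|\ge\tfrac12\kappa|\zeta|
\]
as soon as $\kappa\ge2C\eta$. Thus $P$ is bijective, and its unique zero $z$
satisfies
\[
 \kappa\,|\widehat h-z|\lesssim|P(\widehat h)-P(z)|=|P(\widehat h)|
 \lesssim\eta\|h\|_\infty.
\]
Since $\widehat h-z=\widehat v-U$, this proves the lemma. \qed

\subsection{Proof of Theorem \ref{it.thm}}\label{sec.p3}
Integration by parts in the Fourier integral of $x^av(x)$ gives, for each fixed
multi-index $a$,
\begin{equation}\label{p3.dec}
 |\partial^a\widehat v(p)|\lesssim\|v\|_{n,1}(1+|p|)^{-n}.
\end{equation}
By \eqref{it.rho} we have $\nu+\frac{d+\sigma}{n-d}=\frac1\rho-1$, so that
\begin{equation}\label{p3.id}
 \varepsilon^{-1}r^{d+\sigma}\eta=(2\tau)^{d+\sigma}E^{\alpha-\beta}\to0,
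 \qquad E\to+\infty.
\end{equation}
For large $E$ we therefore have $1\le r\le2\sqrt E-1$. For type B we may also
assume $(N+1)\varepsilon<\min(\pi,|y|)$, so that the nodes in \eqref{it.J} lie
outside $Z_\varepsilon$ and within distance $1$ of $p$. For either type,
\eqref{it.v} then uses $U$ only at points of $\B_{r+1}$ where
$|\sin\theta|\ge2\varepsilon/\pi$, and hence
$\kappa\gtrsim\varepsilon r^{-\sigma}$. By \eqref{p3.id}, Lemma~\ref{cor.lem}
applies at all these points for large $E$, and it gives
\begin{equation}\label{p3.U}
 |U-\widehat v|\lesssim\varepsilon^{-1}r^\sigma\eta\,AE^{-\alpha}
 \lesssim r^{-d}AE^{-\beta}.
\end{equation}
By Fourier inversion,
\begin{equation}\label{p3.split}
 \|v^{**}-v\|_\infty\le\int_{\B_r}|J(U-\widehat v)|\,dp
 +\int_{|p|>r}|\widehat v|\,dp+\int_{\B_r}|J\widehat v-\widehat v|\,dp.
\end{equation}
The polynomials $L_s$ are bounded on $[-1,1]$, so the first term is
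$\Oh(AE^{-\beta})$ by \eqref{p3.U}. By \eqref{p3.dec}, the second is
$\Oh(\|v\|_{n,1}r^{d-n})=\Oh(\|v\|_{n,1}E^{-\beta})$. The third vanishes for
type A.

For type B, the rule \eqref{it.J} is exact for the Taylor polynomial of
$\widehat v$ at $p$ of degree $2N-1$, and its nodes are at distance
$\Oh(\varepsilon)$ from $p$. By \eqref{p3.dec}, the third term is at most a
constant times
\[
 \|v\|_{n,1}\,\varepsilon^{2N}\int_{Z_\varepsilon}(1+|p|)^{-n}dp
 \lesssim\|v\|_{n,1}\,\varepsilon^{2N+1}=\|v\|_{n,1}E^{-\beta}.
\]
The integral is $\Oh(\varepsilon)$ because the translates
$Z_\varepsilon+2m\varepsilon\tilde y$,
$m=1,\dots,\lfloor\pi/(2\varepsilon)\rfloor$, are disjoint, and these bounded
shifts change the integrable weight $(1+|p|)^{-n}$ by a bounded factor. This
proves the theorem. \qed

\subsection{Proof of Theorem \ref{lat.thm}}\label{sec.p4}
For $p\in\Gamma$ we have $py\in\frac\pi M(\Z+\frac12)$, so
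$|\sin\theta(p)|\ge1/M$. Hence \eqref{p3.id} and \eqref{p3.U} hold with
$\varepsilon=1$, the latter on $\Gamma\cap\B_r$. The functions $e^{-ipx}$,
$p\in\Gamma$, form an orthogonal basis of $L^2(Q)$, and so
$v(x)=\delta^d\sum_{p\in\Gamma}e^{-ipx}\widehat v(p)$ on $Q$. The ball $\B_r$
contains $\Oh(r^d)$ points of $\Gamma$, which contribute $\Oh(AE^{-\beta})$ to
the error. By \eqref{p3.dec}, the others contribute
$\Oh(\|v\|_{n,1}r^{d-n})$. This gives \eqref{it.est}, and \eqref{it.conv}
follows as before. \qed

\subsection{Proof of Proposition \ref{red.prop}}\label{sec.p5}
(i) The differences $P_j'-P_0'$ and $P_j''-P_0''$ have the same linear part as
$P_j-P_0$, so only \eqref{p2.res} has to be checked. For $P_j'$ it follows by
averaging the first two relations in \eqref{p2.three}.

(ii) We have $P_j''=P_j'-V_j$, where $V_j:=\Phi(|f_j-\Phi f_j|^2)$. Since
$f_j=\widehat v+\widehat w_j+\Oh(\eta)$, we get $V_j=\Oh(\eta^2)$. Thus
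\eqref{p2.res} holds with $\|h\|_\infty+\eta$ in place of $\|h\|_\infty$. For
minimal data $V_j=0$. For $d=2$ and $p\ne0$ the only pairs with difference $p$
are $(k,l)$ and $(-l,-k)$. The kernel of $G$ is symmetric, so
$T_q=(I-qG)^{-1}q$ equals its transpose. Hence $f_j(k,l)=f_j(-l,-k)$, and again
$V_j=0$.

(iii) Let $x_1=0$ and $w(x):=\max(1-|Hx|,0)^2$ with $H:=\diag(1,1,2)$. Then
$\widehat w(p)$ is a positive multiple of $s^{-5}(2s+s\cos s-3\sin s)$,
$s=|H^{-1}p|$, and \eqref{bg.w} holds with $\sigma=4$; see \cite{Wend}. For
$v=v^*=0$ the equations for $U$ are $2\Re(\overline{W_j}U)=V_j$. By
\eqref{p2.three},
\[
 2\widehat w\Re U=V_1+\Oh(\eta|U|),\qquad
 2\widehat w\Im U=V_2+\Oh(\eta|U|).
\]
By \eqref{p3.id}, $\eta/\widehat w\to0$ uniformly on $\B_r$. For large $E$ it
follows first that $\widehat w\,|U|\le V_1+V_2$, and then that
$\Re U+\Im U\ge(V_1+V_2)/(4\widehat w)$. As $v^{**}$ is continuous on $D$,
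\begin{equation}\label{p5.low}
 \|v^{**}\|_\infty\ge|v^{**}(0)|\gtrsim\int_{\B_1}V_1\,dp.
\end{equation}

Fix $p\ne0$. The pairs with difference $p$ are given by
$k=\frac p2+(E-\frac{|p|^2}4)^{1/2}\gamma$, where $\gamma$ runs over the unit
circle orthogonal to $p$. For each $\xi$ we have $|k+\xi|-|k|\to\gamma\xi$ as
$E\to\infty$. Writing the cosine as a sum of two exponentials and using
Plancherel's theorem, we get for fixed $t$
\[
 2e^{it|k|}e^{-ikx}S(t)(e^{ik\cdot}w)
 =w(x-t\gamma)+e^{2it|k|}w(x+t\gamma)+o(1)\quad\text{in }L^2(\Omega).
\]
Now use \eqref{pha.f}, \eqref{p1.G} and $T_w=w+wGw+\Oh(\eta^2)$. Dominated
convergence in $t$ and the Riemann--Lebesgue lemma give the classical second
Born term:
\[
 2i\sqrt E\,\bigl(f_1(k,l)-\widehat w(p)\bigr)\to
 b(p,\gamma):=(2\pi)^{-3}\int_0^\infty\!\!\int_{\R^3}
 e^{ipx}w(x)w(x-t\gamma)\,dx\,dt.
\]
The left side is bounded by Lemma~\ref{pha.lem}, so $4EV_1(p)$ tends to the
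variance of $b(p,\cdot)$ on the circle. The function $b$ is continuous, and the
substitution $x\mapsto H^{-1}x$ gives $b(0,\gamma)=b_0/|H\gamma|$ with $b_0>0$.
In particular, $b(0,e_2)\ne b(0,e_3)$ for the coordinate vectors $e_2$, $e_3$.
The variance is therefore positive for all small $p$ with direction close to
$e_1$. Fatou's lemma and \eqref{p5.low} complete the proof. \qed

\end{document}
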